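\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exhaustion functions on non-smooth domains]{Plurisubharmonic exhaustion functions on non-smooth domains in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q60, 32T35, 32U10}

\begin{abstract}
Let $\Omega$ be a relatively compact Levi convex domain in an almost complex manifold carrying a strictly plurisubharmonic function. We show that $\Omega$ is Stein, whatever the regularity of its boundary. If the boundary is Lipschitz, then $\Omega$ has a bounded strictly plurisubharmonic exhaustion function comparable to a power of the boundary distance. In contrast with the case of $\C^n$, no H\"older condition with exponent less than one can replace the Lipschitz condition.
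\end{abstract}

\maketitle

\section{Introduction}

A domain is called hyperconvex if it has a bounded plurisubharmonic exhaustion function. For bounded pseudoconvex domains in $\C^n$ the boundary regularity needed for this property has been lowered step by step. K.Diederich and J.E.Fornaess \cite{DF} treated $C^2$ boundaries and obtained an exhaustion comparable to $-\delta^\eta$, where $\delta$ is the boundary distance and $\eta>0$. Hyperconvexity was then proved for $C^1$ boundaries by N.Kerzman and J.-P.Rosay \cite{KR}, and for Lipschitz boundaries by J.-P.Demailly \cite{De}. P.Harrington \cite{Ha} recovered the power of $\delta$ in the Lipschitz case. B.-Y.Chen \cite{Ch} proved hyperconvexity for H\"older boundaries, and the case of continuous graphs was settled in 2026; see X.Wang and C.Yang \cite{WY}, who describe the origin of the proof, and also \cite{Hz,NRS}.

The results below the class $C^2$ use the fact that translations are holomorphic, and this has no counterpart for a non-integrable almost complex structure. In that setting K.Diederich and A.Sukhov \cite{DS} constructed bounded strictly plurisubharmonic exhaustion functions on Levi convex domains with $C^3$ boundary, assuming that the ambient manifold carries a strictly plurisubharmonic function. They deduced that, for $C^3$ domains, Levi convexity, the continuity principle and the Stein property are equivalent. Much of pluripotential theory has since been extended to almost complex manifolds \cite{HL,HLP,Pl}, but we know of no work that lowers the regularity in these two theorems. Our aim is to find how far it can be lowered.

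Sections 2 and 3 collect the tools. In section 4 we prove that a relatively compact Levi convex domain with \emph{Lipschitz} boundary has a smooth plurisubharmonic exhaustion function comparable to $-\delta^\eta$, as soon as a strictly plurisubharmonic function exists near its boundary (Theorem \ref{theo1}). The main step is a substitute for Oka's lemma which holds for arbitrary boundaries and is stable under non-holomorphic flows.\smallskip\\
In section 5 the same lemma gives the characterization of Stein domains from \cite{DS} with \emph{no assumption on the boundary} (Theorem \ref{theo2}).\smallskip\\
In section 6 we show that Theorem \ref{theo1} is sharp in the H\"older scale. In every complex dimension $n\geq5$ we construct a Stein domain which is not hyperconvex, although its boundary is H\"older of every exponent less than one (Theorem \ref{theo3}). Thus the theorems of \cite{KR,De,Ha} extend to almost complex manifolds, while those of \cite{Ch,WY} do not.

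\section{Almost complex manifolds}

Throughout, $(M,J)$ is a connected $C^\infty$ almost complex manifold of complex dimension $n$, with a fixed smooth $J$-invariant Riemannian metric. The letters $C$ and $c$ denote positive constants which may change from line to line. The Hermitian product $\langle\cdot,\cdot\rangle$ of $\C^k$ is linear in its first argument.

A \emph{disc} is a smooth map $f$ from the unit disc $\D$ to $M$ with $df\circ J_{st}=J\circ df$. A \emph{germ of a disc} is such a map defined near $0\in\C$. We write $\zeta=\zeta_1+i\zeta_2$ for the variable, and $\dot f$, $\ddot f$ for the derivatives in $\zeta_1$. We use the following theorem of S.Ivashkovich and J.-P.Rosay \cite[Proposition 1.1]{IR}. They state it for small $v_1,v_2$, and the general case follows by rescaling $\zeta$.

\begin{proposition}\label{jets}
Let $J$ be a smooth almost complex structure near $0\in\R^{2n}$, and let $v_1,v_2\in\R^{2n}$. For $p$ near $0$ there are $J$-holomorphic maps $f_p$, defined on a common neighborhood of $0\in\C$, such that $f_p(0)=p$, $\dot f_p(0)=v_1$, $\ddot f_p(0)=v_2$, and $(p,\zeta)\mapsto f_p(\zeta)$ is of class $C^1$.
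\end{proposition}

The next lemma provides a replacement for the difference of two points.

\begin{lemma}\label{difference}
Every point of $M$ has a coordinate neighborhood $U$ with a smooth map $\Xi:U\times U\to\C^n$ such that
\[
|\Xi(p,q)|=\dist(p,q),\qquad d\Xi_{(p,p)}(v,v')=T(p)(v'-v),
\]
where $T(p):(T_pM,J)\to\C^n$ is a complex linear isometry.
\end{lemma}

\begin{proof}
Define $T$ by a smooth local unitary frame and put $\Xi(p,q)=T(p)\exp_p^{-1}(q)$.
\end{proof}

\section{Levi form and plurisubharmonic functions}

The Levi form of a $C^2$ function $u$ is $L_u(p;v)=-d(du\circ J)(v,Jv)$, where $v\in T_pM$. For vector valued functions it is taken componentwise. It is a quadratic form in $v$, and every germ of a disc satisfies
\begin{equation}\label{laplace}
\Delta(u\circ f)(0)=L_u(f(0);\dot f(0));
\end{equation}
see \cite[Lemma 1.2]{IR}. We put $|du|_v=(du(v)^2+du(Jv)^2)^{1/2}$. This equals $|\nabla(u\circ f)(0)|$ if $v=\dot f(0)$.

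An upper semicontinuous function $u$ is \emph{plurisubharmonic} if it is subharmonic along every disc. It is \emph{strictly plurisubharmonic} if, for every relatively compact open set $D$ and every $C^2$ function $\theta$ near $\overline D$, the function $u+\varepsilon\theta$ is plurisubharmonic on $D$ for some $\varepsilon>0$. For $u\in C^2$ this means that $L_u$ is positive definite.

We handle continuous functions by means of test functions, as in the viscosity approach of F.R.Harvey and H.B.Lawson \cite{HL}. Let $f$ be a germ of a disc. A \emph{test function for $u$ along $f$} is a $C^2$ function $\varphi$ near $0\in\C$ such that $\varphi\geq u\circ f$, with equality at $0$. We write $L_u(p)\geq a$ if
\[
\Delta\varphi(0)\geq a|\dot f(0)|^2
\]
for all germs $f$ with $f(0)=p$ and all test functions $\varphi$ for $u$ along $f$.

\begin{lemma}\label{test}
If $u$ and $a>0$ are continuous on an open set and $L_u(p)\geq a(p)$ at each of its points, then $u$ is strictly plurisubharmonic there.
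\end{lemma}

\begin{proof}
Given $D$ and $\theta$, we have $L_{u+\varepsilon\theta}\geq0$ on $D$ for small $\varepsilon$, by (\ref{laplace}). A continuous function on a plane domain is subharmonic if every $C^2$ function touching it from above has nonnegative Laplacian at the point of contact. Hence $u+\varepsilon\theta$ is subharmonic along discs in $D$.
\end{proof}

For smoothing we use the almost complex Richberg theorem, proved in all dimensions by S.Pli\'s \cite[Theorem 3.1]{Pl}.

\begin{proposition}\label{richberg}
Let $u$ and $h>0$ be continuous functions on an almost complex manifold, with $u$ strictly plurisubharmonic. Then there is a $C^\infty$ strictly plurisubharmonic function $\tilde u$ with $u\leq\tilde u\leq u+h$.
\end{proposition}

\section{Bounded exhaustion functions on Lipschitz domains}

Levi convexity makes sense for any boundary if one tests it from the inside. In $\C^n$ this is a known description of pseudoconvexity; see \cite[Section 4.1]{Ho}.

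\begin{definition}\label{levi}
An open set $\Omega\subset M$ is \emph{Levi convex} if the following holds at every $q\in b\Omega$. Whenever $r$ is a $C^2$ function on a neighborhood of $q$ with $r(q)=0$, $dr(q)\neq0$ and $\{r<0\}\subset\Omega$, one has $L_r(q;v)\geq0$ for all $v\in T_qM$ with $|dr|_v=0$.
\end{definition}

If $\Omega$ has a $C^2$ defining function $r_0$, this is the usual condition on $r_0$, used in \cite{DS}. Indeed, for $r$ as above we have $dr(q)=\lambda\,dr_0(q)$ with $\lambda>0$. The Hessian of $r-\lambda r_0$ at its critical point $q$ is nonnegative on $T_q(b\Omega)$, so $L_r\geq\lambda L_{r_0}$ on complex tangent vectors. We shall see in section 5 that the other standard notions of pseudoconvexity imply Definition \ref{levi}.

We call $b\Omega$ \emph{Lipschitz} if near each of its points there are smooth coordinates in which $\Omega=\{x_{2n}>G(x_1,\dots,x_{2n-1})\}$ with $G$ Lipschitz. Boundaries with other moduli of continuity are defined in the same way. We always assume $b\Omega\neq\emptyset$, and we put $\delta(p)=\dist(p,M\setminus\Omega)$. A \emph{bounded exhaustion function} is a continuous function $\rho<0$ on $\Omega$ such that $\{\rho\leq a\}$ is compact for every $a<0$.

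We can now state the main theorem.

\begin{theorem}\label{theo1}
Let $\Omega$ be a relatively compact Levi convex domain with Lipschitz boundary in an almost complex manifold $(M,J)$. Assume that a neighborhood $U$ of $b\Omega$ carries a strictly plurisubharmonic function $\psi$ of class $C^2$. Then there are a neighborhood $U'$ of $b\Omega$, constants $C>0$ and $0<\eta_0<1$, and a function $r\in C^\infty(\Omega)$ with
\[
C^{-1}\delta\leq-r\leq C\delta,
\]
such that for every $0<\eta\leq\eta_0$ the function $\rho=-(-r)^\eta$ is plurisubharmonic on $\Omega$ and strictly plurisubharmonic on $\Omega\cap U'$. If $\overline\Omega\subset U$, one can take $U'\supset\overline\Omega$.
\end{theorem}

The idea of shifting the boundary distance in a transverse direction comes from \cite{KR,De}. Taking an envelope of the shifted functions over all scales, with weights chosen to produce a power of $\delta$, follows \cite{De,Ha}. Our shifts are not holomorphic, and the first lemma controls the resulting error. For $t=0$ it is an almost complex counterpart of the estimates of K.Oka, A.Takeuchi and G.Elencwajg (see \cite{El}), with additional gradient terms.

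\begin{lemma}\label{oka}
Let $\Omega\Subset M$ be a Levi convex open set, let $\Phi_t$ be the flow of a smooth compactly supported vector field, and let $\kappa>0$. There are $C_0,d_0>0$ with the following property. Suppose that $p\in M$, $t\in\R$ and $d=\delta(\Phi_t(p))$ satisfy
\[
0<d<d_0,\qquad 0\leq t\leq\kappa d.
\]
Let $f$ be a germ of a disc with $f(0)=p$, $\dot f(0)=v$, and let $\varphi$ be a test function for $-\log(\delta\circ\Phi_t)$ along $f$. Then
\begin{equation}\label{okaest}
\Delta\varphi(0)\geq-C_0\bigl(|v|^2+|v|\,|\nabla\varphi(0)|+d\,|\nabla\varphi(0)|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $q\in b\Omega$ at distance $d$ from $\Phi_t(p)$. Then $\dist(p,q)\leq Cd$. Cover $b\Omega$ by finitely many open sets, each relatively compact in a chart from Lemma \ref{difference}. If $d_0$ is small, then $p$, $\Phi_t(p)$ and $q$ lie in one of them. We use its coordinates to identify tangent spaces. All constants below are independent of $p,t,f,\varphi$.

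Consider $\Xi_t(p',q')=\Xi(\Phi_t(p'),q')$ as a map on an open subset of $(M\times M,J\oplus J)$. Put $\xi_0=\Xi_t(p,q)$, so that $|\xi_0|=d$. Split its differential at $(p,q)$ as
\[
d\Xi_t(v,v')=(A_1v+A_2v')+(B_1v+B_2v'),
\]
with $A_j$ complex linear and $B_j$ antilinear. Let $Q(v,v')$ be the Levi form of $\Xi_t$ at $(p,q)$. These objects depend smoothly on $(t,p,q)$, and this point is within $Cd$ of $(0,p,p)$. At $(0,p,p)$ we have $A_2=-A_1=T(p)$ and $B_1=B_2=0$. There we also have $Q(v,v)=0$, by (\ref{laplace}) and the identity $\Xi(f,f)\equiv0$. Therefore, for small $d_0$,
\begin{gather}
\|A_1+A_2\|+\|B_1\|+\|B_2\|\leq Cd,\qquad\|A_2^{-1}\|\leq C,\label{AB}\\
|Q(v,v')|\leq C\bigl(d|v|^2+|v||v'-v|+|v'-v|^2\bigr).\label{Q}
\end{gather}

We next choose a disc through $q$. For $\lambda\in\C$ put
\[
v'=A_2^{-1}(\lambda\xi_0-A_1v),\qquad b=B_1v+B_2v',\qquad\mu=d^{-2}\langle\xi_0,b\rangle.
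\]
By (\ref{AB}),
\begin{equation}\label{vb}
|v'-v|\leq Cd(|v|+|\lambda|),\qquad|b|\leq Cd(|v|+d|\lambda|).
\end{equation}
The map $\lambda\mapsto\mu$ is real affine. Its constant term is $O(|v|)$ and its linear part has norm $O(d)$. So, for small $d_0$, we can fix $\lambda$ such that
\begin{equation}\label{lambda}
\lambda+\mu=-2\varphi_\zeta(0),\qquad|\lambda|\leq C(|v|+|\nabla\varphi(0)|).
\end{equation}
Let $g$ be a germ of a disc with $g(0)=q$ and $\dot g(0)=v'$, taken constant if $v'=0$. The map $\xi=\Xi_t(f,g)$ satisfies
\[
\xi(0)=\xi_0,\quad\xi_\zeta(0)=\lambda\xi_0,\quad\xi_{\bar\zeta}(0)=b,\quad\Delta\xi(0)=Q(v,v').
\]
At the origin we thus have $(\log|\xi|^2)_\zeta=\lambda+\mu$ and
\begin{equation}\label{upper}
\begin{split}
\tfrac14\Delta\log|\xi|^2&=|\lambda|^2+\frac{|b|^2}{d^2}+\frac{\re\langle Q(v,v'),\xi_0\rangle}{2d^2}-|\lambda+\mu|^2\\
&\leq\frac{|b|^2}{d^2}+\frac{|Q(v,v')|}{2d}+\frac{2|\lambda||b|}{d}\\
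&\leq C\bigl(|v|^2+|v||\lambda|+d|\lambda|^2\bigr),
\end{split}
\end{equation}
where the last line uses (\ref{Q}) and (\ref{vb}).

Now define, for $(\zeta,q')$ near $(0,q)$,
\[
H(\zeta,q')=\log|\Xi_t(f(\zeta),q')|^2+2\varphi(\zeta),\qquad h(\zeta)=H(\zeta,g(\zeta)).
\]
We have $H(0,q)=0$. If $q'\notin\Omega$, then $H(\zeta,q')\geq0$, because
\[
\dist(\Phi_t(f(\zeta)),q')\geq\delta(\Phi_t(f(\zeta)))\geq e^{-\varphi(\zeta)}.
\]
In particular $H(\cdot,q)$ has a minimum at $0$. Also $dh(0)=0$ by (\ref{lambda}).

We claim that $\Delta h(0)\geq0$. If $v'=0$, then $h=H(\cdot,q)$ and this is clear. Otherwise $g$ is an immersion near $0$, so there is a smooth $\C$-valued map $\pi$ near $q$ with $\pi(g(\zeta))=\zeta$. Put $r(q')=H(\pi(q'),q')$. Then $r(q)=0$ and $\{r<0\}\subset\Omega$. Since $d_\zeta H(0,q)=0$, we have $dr(q)=d_{q'}H(0,q)$, and this is nonzero because $A_2+B_2$ is invertible. Finally $r\circ g=h$, so $|dr|_{v'}=0$. Levi convexity gives $\Delta h(0)=L_r(q;v')\geq0$, as claimed.

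Hence $2\Delta\varphi(0)\geq-\Delta\log|\xi|^2(0)$, and (\ref{okaest}) follows from (\ref{upper}) and (\ref{lambda}).
\end{proof}

The gradient terms are absorbed by convexifying $\psi$ and passing from $-\log\delta$ to $1/\delta$.

\begin{lemma}\label{weight}
In the setting of Lemma \ref{oka}, let $\psi$ be a $C^2$ strictly plurisubharmonic function near $b\Omega$. There are a bounded $C^2$ function $\Psi$ near $b\Omega$ and a number $d_1>0$ such that the functions
\[
V_t=\frac{e^\Psi}{\delta\circ\Phi_t}
\]
satisfy $L_{V_t}(p)\geq V_t(p)$ whenever $0<\delta(\Phi_t(p))<d_1$ and $0\leq t\leq\kappa\,\delta(\Phi_t(p))$.
\end{lemma}

\begin{proof}
On a compact neighborhood of $b\Omega$ we may assume that $\psi\geq0$ and $L_\psi(p;v)\geq c_0|v|^2$ with $c_0>0$. For small $d_1$ all the points in question lie in its interior. Put $\Psi=e^{N\psi}\geq1$, where $Nc_0=C_0^2+2C_0+2$. We also require $d_1\leq d_0$ and $4C_0d_1\max\Psi\leq1$.

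A test function for $V_t$ along $f$ can be written as $e^\chi$, and then $\varphi=\chi-\Psi\circ f$ is a test function for $-\log(\delta\circ\Phi_t)$. Put $v=\dot f(0)$, $\alpha=|\nabla\chi(0)|$ and $\beta=|d\Psi|_v$. We have
\[
L_\Psi(p;v)\geq Nc_0\Psi|v|^2+\frac{\beta^2}{\Psi}\geq\frac{Nc_0}2|v|^2+\sqrt{Nc_0}\,|v|\beta+\frac{\beta^2}{2\Psi}.
\]
Since $|\nabla\varphi(0)|\leq\alpha+\beta$, estimate (\ref{okaest}) gives
\[
\Delta\chi(0)+\alpha^2\geq L_\Psi(p;v)+\alpha^2-C_0\bigl(|v|^2+|v|\alpha+|v|\beta+2d\alpha^2+2d\beta^2\bigr).
\]
By the inequality $C_0|v|\alpha\leq(\alpha^2+C_0^2|v|^2)/2$ and the choice of $N$ and $d_1$, the right side is at least $|v|^2$. Thus $\Delta e^\chi(0)\geq V_t(p)|v|^2$.
\end{proof}

The Lipschitz condition enters only through the following standard fact.

\begin{lemma}\label{flow}
If $\Omega\Subset M$ has Lipschitz boundary, there are a smooth compactly supported vector field with flow $\Phi_t$ and constants $\kappa\geq1$, $t_0>0$ such that
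\[
\kappa^{-1}(\delta(p)+t)\leq\delta(\Phi_t(p))\leq\kappa(\delta(p)+t)
\]
for $0<\delta(p)<t_0$ and $0\leq t\leq t_0$.
\end{lemma}

\begin{proof}
Call $X\in T_qM$ inward at $q\in b\Omega$ if, in a chart, $p+tX'\in\Omega$ for all $p\in\Omega$ and $t\geq0$ with $(p,X',t)$ close enough to $(q,X,0)$. This does not depend on the chart, since a change of coordinates $F$ satisfies $F(p+tX')=F(p)+t(dF(q)X+o(1))$. The inward vectors at $q$ form a convex set, as one sees by making two displacements in succession. In a chart where $\Omega=\{x_{2n}>G\}$ with $G$ Lipschitz, the vector $\partial/\partial x_{2n}$ is inward at all boundary points. A partition of unity therefore gives a smooth compactly supported field $X$ which is inward on all of $b\Omega$.

In a chart, $\Phi_t(p)=p+tX(p)+O(t^2)$. By compactness of $b\Omega$ it follows that $\delta(\Phi_t(p))\geq ct$ for $p\in\Omega$ near $b\Omega$ and small $t\geq0$. Together with $|\delta(\Phi_t(p))-\delta(p)|\leq Ct$, this gives both inequalities.
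\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Take $\Phi_t,\kappa,t_0$ from Lemma \ref{flow}, and then $V_t,d_1$ from Lemma \ref{weight}. Decrease $t_0$ so that $2\kappa t_0<d_1$. On the collar $S=\{0<\delta<t_0\}$ we then have, for $0<t\leq t_0$,
\begin{equation}\label{Vt}
L_{V_t}\geq V_t,\qquad\frac{a\,t}{\delta+t}\leq tV_t\leq\frac{b\,t}{\delta+t},
\end{equation}
with constants $0<a\leq b$. Put $\varepsilon=a/(4b)$ and choose $\eta_0\in(0,1)$ so small that
\begin{equation}\label{eta}
\varepsilon^{\eta_0}(2b-a/4)>2b-a/2.
\end{equation}
Define on $S$ the continuous functions
\[
u_t=t^{\eta_0}(tV_t-2b),\qquad u(p)=\max\{u_t(p):\varepsilon\delta(p)\leq t\leq t_0\}.
\]
Fix $p\in S$ and write $\delta=\delta(p)$. By (\ref{Vt}) we have $u_t\leq-bt^{\eta_0}$ for all $t$, and
\[
u_\delta(p)\geq-(2b-a/2)\delta^{\eta_0},\qquad u_{\varepsilon\delta}(p)\leq-(2b-a/4)(\varepsilon\delta)^{\eta_0}.
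\]
It follows that
\begin{equation}\label{size}
-2b\,\delta^{\eta_0}\leq u(p)\leq-b\,\varepsilon^{\eta_0}\delta^{\eta_0}.
\end{equation}
Moreover, (\ref{eta}) shows that the maximum defining $u(p)$ is attained at some $t>\varepsilon\delta$. For this $t$ we have $u\geq u_t$ near $p$, with equality at $p$. So every test function for $u$ along a germ centered at $p$ is a test function for $u_t$. Hence
\[
L_u(p)\geq t^{\eta_0}\,tV_t(p)\geq\frac{a\varepsilon}{1+\varepsilon}(\varepsilon\delta)^{\eta_0}.
\]
By Lemma \ref{test}, $u$ is strictly plurisubharmonic on $S$.

Proposition \ref{richberg} gives a smooth strictly plurisubharmonic $\tilde u$ on $S$ with $u\leq\tilde u\leq u/2$. By (\ref{size}) there is $c>0$ with $\{\tilde u\geq-2c\}\subset\{\delta\leq t_0/2\}$. Let $\chi$ be a smooth convex nondecreasing function which is constant on $(-\infty,-2c]$ and is the identity on $[-c,0]$. Then $\chi\circ\tilde u$ extends by a constant to a smooth negative plurisubharmonic function $\rho_0$ on $\Omega$. It is comparable to $-\delta^{\eta_0}$, and it is strictly plurisubharmonic outside a compact set $F\subset\Omega$.

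If $\overline\Omega\subset U$, choose $\theta\in C_0^\infty(\Omega)$ so $C^2$-close to $\psi$ near $F$ that it is strictly plurisubharmonic there. After adding a small positive multiple of $\theta$, the function $\rho_0$ is strictly plurisubharmonic on all of $\Omega$ and is still negative.

Finally put $r=-(-\rho_0)^{1/\eta_0}$. For $0<\eta\leq\eta_0$ the function $-(-r)^\eta$ is the composition of $\rho_0$ with a convex function having positive derivative. It therefore has the required properties.
\end{proof}

The theorem of \cite{DS} gives an explicit exhaustion in terms of any $C^3$ defining function. For $C^2$ boundaries the same formula works with the signed distance, which is of class $C^2$ near $b\Omega$.

\begin{corollary}
In Theorem \ref{theo1}, suppose that $b\Omega$ is of class $C^2$. Then there are a neighborhood $U'$ of $b\Omega$ and $A,\eta_0>0$ such that $-(\delta e^{-A\psi})^\eta$ is strictly plurisubharmonic on $\Omega\cap U'$ for $0<\eta\leq\eta_0$.
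\end{corollary}

\begin{proof}
Put $r=-\delta$ and $u=-\log\delta$. Lemma \ref{oka} with $t=0$ and $\varphi=u\circ f$ gives $L_r(p;v)\geq-C\delta|v|^2$ when $|dr|_v=0$. Splitting a general $v$ into complex tangential and normal parts, we get $L_r(p;v)\geq-C\delta|v|^2-C|v||dr|_v$. Hence
\[
L_u(p;v)=\delta^{-1}L_r(p;v)+|du|_v^2\geq\tfrac12|du|_v^2-C|v|^2.
\]
The Levi form of $\rho=-e^{-\eta(u+A\psi)}$ is
\[
\eta|\rho|\bigl(L_u(p;v)+AL_\psi(p;v)-\eta|d(u+A\psi)|_v^2\bigr).
\]
It is positive definite if we first take $A$ large and then $\eta$ small.
\end{proof}

\section{Characterization of Stein domains with arbitrary boundary}

We use the terminology of \cite{DS}. A \emph{Hartogs family} for an open set $\Omega$ consists of maps $f_s:\overline\D\to M$, $0\leq s\leq1$, jointly continuous and $J$-holomorphic on $\D$, with $f_s(\overline\D)\subset\Omega$ for $s>0$ and $f_0(b\D)\subset\Omega$.

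\begin{definition}
An open set $\Omega\subset M$ is \emph{disc-convex} if $f_0(\D)\subset\Omega$ for each Hartogs family. It is \emph{pseudoconvex} if each compact subset has compact hull with respect to the continuous plurisubharmonic functions on $\Omega$. It is \emph{Stein} if it carries a smooth strictly plurisubharmonic function whose closed sublevel sets are all compact.
\end{definition}

For $C^3$ boundaries the next theorem is due to \cite{DS}. For integrable $J$, the implication (v)$\Rightarrow$(iv) is a theorem of G.Elencwajg \cite{El}.

\begin{theorem}\label{theo2}
Let $\Omega$ be any relatively compact domain in an almost complex manifold, and assume that there is a $C^2$ strictly plurisubharmonic function $\psi$ near $\overline\Omega$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is Levi convex;
\item[(ii)] $\Omega$ is disc-convex;
\item[(iii)] $\Omega$ is pseudoconvex;
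\item[(iv)] $\Omega$ is Stein;
\item[(v)] every point of $b\Omega$ has an open neighborhood $W$ such that $\Omega\cap W$ is Stein.
\end{itemize}
If $b\Omega$ is Lipschitz, they are also equivalent to
\begin{itemize}
\item[(vi)] $\Omega$ has a smooth bounded strictly plurisubharmonic exhaustion function.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv). By Lemma \ref{weight} with $t=0$, the function $V_0=e^\Psi/\delta$ is plurisubharmonic on $\{0<\delta<d_1\}$. For large $C$, the function $\max(V_0,C)$ extends by $C$ to a continuous plurisubharmonic function on $\Omega$ which tends to $+\infty$ at $b\Omega$. Add $\psi$ and apply Proposition \ref{richberg}.

(iv)$\Rightarrow$(iii) is clear. For (iii)$\Rightarrow$(ii), the discs $f_s$ with $s>0$ of a Hartogs family lie in the hull of the compact set $\bigcup_{0\leq s\leq1}f_s(b\D)$. This hull is compact, so it contains $f_0(\D)$ as well.

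(ii)$\Rightarrow$(i). This is the usual construction with discs of prescribed $2$-jet; compare \cite{IR,DS}. Suppose that $q,r,v$ are as in Definition \ref{levi} and that $L=L_r(q;v)<0$. Work in a chart, and consider germs with $g(0)=q$, $\dot g(0)=v$, $\ddot g(0)=v_2$. Differentiating the equation $g_{\zeta_2}=J(g)\dot g$, we find
\[
(r\circ g)_{\zeta_1\zeta_1}(0)=c_1+dr(v_2),\qquad(r\circ g)_{\zeta_1\zeta_2}(0)=c_2+dr(Jv_2),
\]
with real numbers $c_1,c_2$ independent of $v_2$. The forms $dr$ and $dr\circ J$ are independent at $q$, so we can choose $v_2$ to make these two derivatives equal to $L/2$ and $0$. By (\ref{laplace}),
\[
r(g(\zeta))=L|\zeta|^2/4+o(|\zeta|^2).
\]
Pick $\nu\in T_qM$ with $dr(\nu)<0$. Proposition \ref{jets} gives such a germ $g=g_0$ within a $C^1$ family $g_s$ with centers $q+s\nu$. Near $(s,\zeta)=(0,0)$ we have $\partial_s\,r(g_s(\zeta))<0$. Thus $r(g_s(\zeta))<0$ for all small $(s,\zeta)\neq(0,0)$ with $s\geq0$. After rescaling $s$ and $\zeta$ we obtain a Hartogs family with $g_0(0)\notin\Omega$, contrary to (ii).

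The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) hold for every open set, and (i) is local. Hence (v)$\Rightarrow$(i). The implication (iv)$\Rightarrow$(v) is trivial. In the Lipschitz case (i)$\Rightarrow$(vi) is Theorem \ref{theo1}. If $\rho$ is as in (vi), then $-\log(-\rho)$ gives (iv).
\end{proof}

The tautness theorem of \cite{DS} also extends to Lipschitz boundaries.

\begin{corollary}
Let $\Omega$ satisfy the equivalent conditions of Theorem \ref{theo2} and have Lipschitz boundary. Then every sequence of discs in $\Omega$ has a subsequence which either converges locally uniformly to a disc in $\Omega$ or is compactly divergent.
\end{corollary}

\begin{proof}
If the derivatives were not locally bounded, Brody's rescaling would give a nonconstant $J$-holomorphic map $\C\to\overline\Omega$. Along it $\psi$ would be bounded and subharmonic, hence constant, contradicting (\ref{laplace}). So a subsequence converges to a disc $f$ in $\overline\Omega$. Extend the function $\rho$ of Theorem \ref{theo1} by zero to $b\Omega$. Then $\rho\circ f$ is a locally uniform limit of negative subharmonic functions. It is therefore either negative everywhere or identically zero.
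\end{proof}

\section{H\"older boundaries: a Stein domain which is not hyperconvex}

For small $\tau>0$ put
\[
\omega(\tau)=\tau\exp\bigl(3\sqrt{\log(1/\tau)}\bigr).
\]
Note that $\omega(\tau)=O(\tau^\alpha)$ for every $\alpha<1$.

\begin{theorem}\label{theo3}
For every $n\geq5$ there are a smooth almost complex manifold $(M,J)$ of complex dimension $n$, carrying a smooth strictly plurisubharmonic function, and a domain $\Omega\Subset M$ such that:
\begin{itemize}
\item[(i)] $\Omega$ is Stein;
\item[(ii)] near each boundary point, $\Omega$ is the region above the graph of a function with modulus of continuity $O(\omega)$;
\item[(iii)] there is a point of $b\Omega$ at which no negative plurisubharmonic function on $\Omega$ tends to zero.
\end{itemize}
\end{theorem}

As for the Hartogs triangle, the obstruction will be a punctured disc in $\Omega$ whose center lies on $b\Omega$. The domain is a thin cusp, and the structure $J$ is designed to make this cusp pseudoconvex. Everything takes place in a sufficiently small neighborhood of the origin.

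For small $w\in\C\setminus\{0\}$ put
\[
h=\bigl(\cos(1/w),\cosh(1/w)\bigr),\qquad\phi=\tfrac12\log|h|+|w|^{-1/3},\qquad a=e^{-2\phi}\,\overline h.
\]
If $1/w=\alpha+i\beta$, then $|h|^2=\cos^2\alpha+\cos^2\beta+\sinh^2\alpha+\sinh^2\beta$. So $|h|$ is comparable to $e^{\max(|\alpha|,|\beta|)}$, and $|h^{(k)}|\leq C_k|w|^{-2k}|h|$. Also $\log|h|$ is subharmonic. Writing $D^k$ for derivatives of order $k\geq1$, we obtain
\begin{equation}\label{phi}
c|w|^{-1}\leq\phi\leq C|w|^{-1},\qquad|D^k\phi|\leq C_k\phi^{2k},\qquad\phi_{w\bar w}\geq1.
\end{equation}
We have $a=\exp(-2|w|^{-1/3})\,\overline h/|h|$ and $D^k(\overline h/|h|)=O(|w|^{-2k})$. Hence $a$ extends smoothly to $w=0$ with $a(0)=0$. For $w\neq0$,
\begin{equation}\label{a}
a_w=-2\phi_w\,a,\qquad|a|\geq\exp(-C\phi^{1/3}).
\end{equation}

We use coordinates $(w,z,s,t)\in\C\times\C\times\C^2\times\C^{n-4}$, with $z=x+iy$. Fix a unit vector $\nu\in\C^{n-4}$. Let $J$ be the smooth almost complex structure whose $(1,0)$-forms are spanned by the components of
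\[
dw,\qquad dz,\qquad ds-\bar z\,a(w)\,d\bar w,\qquad dt-\bar z\,\nu\,d\bar w.
\]
Then $J(0)=J_{st}$. In this section $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$. A map $\zeta\mapsto(w,z,s,t)$ is $J$-holomorphic if and only if $w$ and $z$ are holomorphic and
\begin{equation}\label{CR}
\bar\partial s=\overline{zw'}\,a(w),\qquad\bar\partial t=\overline{zw'}\,\nu.
\end{equation}

The function $m(p)=\exp(-p+3\sqrt p)$ is a decreasing bijection of $[9,\infty)$ onto $(0,1]$. Put $\gamma(w)=m(\phi(w))$ and $\gamma(0)=0$. By (\ref{phi}) we have $|D^k\gamma|\leq C_k\phi^{2k}\gamma$, so $\gamma$ is smooth. Let
\[
R=x+\gamma(w).
\]
On $\{R>0\}$ define the functions
\[
p=m^{-1}(R),\qquad q=p-\sqrt p,\qquad K=e^{\sqrt p}.
\]
They satisfy
\begin{equation}\label{pq}
e^p=K^3/R,\qquad e^q=K^2/R,\qquad|d^kp/dR^k|\leq C_kR^{-k}\quad(k\geq1).
\end{equation}
The last bound holds because the inverse of $p\mapsto p-3\sqrt p=-\log R$ has bounded derivatives. By shrinking the neighborhood of the origin we can make $p$ as large as we wish, and $K$ grows faster than any power of $p$. Finally, set
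\[
P=e^{2p}|s|^2+e^{2q}|t|^2+e^{2q}y^2,\qquad\Omega_0=\{R>0,\ P<1\}.
\]

At a point of a disc in $\Omega_0$ we use the abbreviations
\[
W=|w'|,\qquad Y=|zw'|/R,\qquad Z=|z'|/R,\qquad E=Y^2+Z^2.
\]
We call the point \emph{inner} if $|z|\leq R/2$, and \emph{outer} otherwise. At outer points $W\leq2Y$. The constants below do not depend on the disc or on the point.

\begin{lemma}\label{weights}
Along every disc in $\Omega_0$, both $\chi=p$ and $\chi=q$ satisfy
\begin{equation}\label{chi}
|\partial\chi|\leq Cp^2(W+\sqrt E),\qquad\ddb\chi\geq\tfrac14W^2-Cp^8E.
\end{equation}
At inner points we have in addition $w\neq0$ and
\begin{equation}\label{inner}
|p-\phi|\leq C,\qquad|\partial p-\partial\phi|\leq Cp^2\sqrt E.
\end{equation}
\end{lemma}

\begin{proof}
We first note that
\[
|D^k\gamma|\leq Cp^{2k}(R+|z|),\qquad k=1,2.
\]
This is trivial if $w=0$. If $x<0$, then $\phi\leq p$ and $\gamma\leq R+|z|$. If $x\geq0$ and $w\neq0$, then $\phi\geq p$, so $\phi^{2k}m(\phi)\leq p^{2k}m(p)=p^{2k}R$ because $p$ is large.

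Along a disc, $\partial R=z'/2+\gamma_ww'$ and $\ddb R=\gamma_{w\bar w}|w'|^2$. With (\ref{pq}) this gives
\begin{equation}\label{rough}
|\partial p|\leq Cp^2(W+\sqrt E),\qquad|\ddb p|\leq Cp^4(W^2+E).
\end{equation}

At an inner point $R/2\leq\gamma\leq3R/2$, so $w\neq0$. Regard $p$ as a function of $(w,x)$, and note that $p(w,0)=\phi(w)$. On the segment from $(w,0)$ to $(w,x)$ the values of $R$ are comparable, and those of $p$ differ by a bounded amount. On this segment
\[
|p_x|\leq\frac CR,\qquad|p_{xx}|\leq\frac C{R^2},\qquad|p_{xw}|\leq\frac{Cp^2}R,\qquad|p_{xw\bar w}|\leq\frac{Cp^4}R.
\]
Integration in $x$ gives $|p_w-\phi_w|\leq Cp^2|z|/R$ and $|p_{w\bar w}-\phi_{w\bar w}|\leq Cp^4|z|/R$. This proves (\ref{inner}). By (\ref{phi}) it also gives
\begin{align*}
\ddb p&=p_{w\bar w}|w'|^2+\re(p_{xw}w'\overline{z'})+\tfrac14p_{xx}|z'|^2\\
&\geq W^2-Cp^4WY-Cp^2WZ-CZ^2\geq\tfrac12W^2-Cp^8E.
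\end{align*}
At outer points the final lower bound follows from (\ref{rough}) and $W\leq2Y$. Since $q$ is a convex function of $p$ with derivative in $[1/2,1]$, we obtain (\ref{chi}) for both functions.
\end{proof}

\begin{lemma}\label{psh}
Near the origin, the function $p-\log(1-P)$ is plurisubharmonic on $\Omega_0$.
\end{lemma}

\begin{proof}
Let $\sigma(\zeta)$ be a smooth vector function and $\chi(\zeta)$ a smooth real function. Put $\beta=\bar\partial\sigma$ and $N=e^{2\chi}|\sigma|^2$. Differentiation gives
\[
\ddb N=e^{2\chi}\Bigl(|\partial\sigma+2\sigma\partial\chi|^2+|\beta|^2+2\re\langle\partial\beta+2\beta\partial\chi,\sigma\rangle\Bigr)+2N\ddb\chi,
\]
and so
\begin{equation}\label{bochner}
\ddb N\geq e^{2\chi}|\beta|^2-2\sqrt N\,e^\chi|\partial\beta+2\beta\partial\chi|+2N\ddb\chi.
\end{equation}
We apply this along a disc to the three terms $N_1,N_2,N_3$ of $P$. Each of them is less than $1$. We use (\ref{CR}), (\ref{pq}) and (\ref{chi}) throughout.

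For $N_1=e^{2p}|s|^2$ we have $\beta=\overline{zw'}\,a$ and $\partial\beta=\overline{zw'}\,a_ww'$. Hence
\[
\ddb N_1\geq K^6|a|^2Y^2-2K^3Y\,|a_ww'+2a\,\partial p|-Cp^8E.
\]
At inner points, (\ref{a}) and (\ref{inner}) give
\[
|a_ww'+2a\,\partial p|=2|a|\,|\partial p-\partial\phi|\leq Cp^2|a|\sqrt E.
\]
This cancellation is the reason for the choice of $a$. At such points we also have $K|a|^2\geq\exp(\sqrt p-Cp^{1/3})\geq2$. At outer points we use only that $a_w$ is bounded, which gives $|a_ww'+2a\,\partial p|\leq CY+Cp^2|a|\sqrt E$. In both cases the term containing $K^3|a|Y\sqrt E$ is absorbed by $\frac12K^6|a|^2Y^2+Cp^4E$. We get
\begin{equation}\label{N1}
\ddb N_1+Cp^8E\geq\begin{cases}K^5Y^2&\text{at inner points,}\\-CK^3Y^2&\text{at outer points.}\end{cases}
\end{equation}

For $N_2=e^{2q}|t|^2$ we have $\beta=\overline{zw'}\,\nu$ and $\partial\beta=0$. Hence
\[
\ddb N_2\geq K^4Y^2-Cp^2K^2Y\sqrt{N_2}\,(W+\sqrt E)+\tfrac12N_2W^2-Cp^8E.
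\]
The term containing $\sqrt E$ is absorbed by $\frac12K^4Y^2+Cp^4E$. At outer points $W\leq2\sqrt E$, so this takes care of the whole second term. At inner points we complete the square in $\sqrt{N_2}\,W$. The result is
\begin{equation}\label{N2}
\ddb N_2+Cp^8E\geq\begin{cases}-Cp^4K^4Y^2&\text{at inner points,}\\\frac12K^4Y^2&\text{at outer points.}\end{cases}
\end{equation}

For $N_3=e^{2q}y^2$ we have $\beta=i\overline{z'}/2$ and $\partial\beta=0$. Hence
\begin{align*}
\ddb N_3&\geq\tfrac14K^4Z^2-2K^2Z\sqrt{N_3}\,|\partial q|-Cp^8E\\
&\geq\tfrac18K^4Z^2-Cp^4N_3W^2-Cp^8E.
\end{align*}
Since $|y|\leq|z|$, we always have $N_3W^2\leq K^4Y^2$. At outer points $N_3W^2\leq4E$. Thus
\begin{equation}\label{N3}
\ddb N_3+Cp^8E\geq\begin{cases}\frac18K^4Z^2-Cp^4K^4Y^2&\text{at inner points,}\\\frac18K^4Z^2&\text{at outer points.}\end{cases}
\end{equation}

Add (\ref{N1}), (\ref{N2}) and (\ref{N3}). For large $p$ we obtain $\ddb P\geq K^4E/10$ at points of both kinds. Therefore
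\[
\ddb\bigl(p-\log(1-P)\bigr)\geq\ddb p+\ddb P\geq(K^4/10-Cp^8)E\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{graph}
Near the origin, $\Omega_0=\{x>G(w,y,s,t)\}$, where $G(0)=0$ and $G$ has modulus of continuity $O(\omega)$.
\end{lemma}

\begin{proof}
Put $\xi=(y,s,t)$. For fixed $R\in(0,1]$, the expression $\sqrt P$ is a norm $\|\xi\|_R$. If $\xi\neq0$, it is strictly decreasing in $R$ and tends to $+\infty$ as $R\to0$. For small $\xi\neq0$ let $\Gamma(\xi)$ be the value of $R$ at which it equals $1$, and put $\Gamma(0)=0$. Then $\Omega_0=\{R>\Gamma(\xi)\}$. Since $\|\xi\|_R\leq e^p|\xi|$, we have
\[
\Gamma(\xi)\leq m(\log(1/|\xi|))=\omega(|\xi|).
\]
By (\ref{pq}), $R\|\xi\|_R$ is nonincreasing in $R$. So if $R_j=\Gamma(\xi_j)>0$ for $j=1,2$ and $R=R_1+R_2$, then
\[
R\|\xi_1+\xi_2\|_R\leq R_1\|\xi_1\|_{R_1}+R_2\|\xi_2\|_{R_2}=R.
\]
Thus $\Gamma$ is subadditive, and $|\Gamma(\xi)-\Gamma(\xi')|\leq\omega(|\xi-\xi'|)$. Take $G=\Gamma(\xi)-\gamma(w)$.
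\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Write $X=(w,y,s,t)$. The function $|X|^2$ has a critical point at the origin and $J(0)=J_{st}$, so it is strictly plurisubharmonic near the origin. Choose $\ell>0$ so small that this and the preceding lemmas hold near the closure of
\[
M=\{|x|<4\ell,\ |X|<\ell\}.
\]
Put $\psi=|X|^2+\varepsilon^2((x-\ell)^2-4\ell^2)$. We take $\varepsilon\in(0,1/2)$ so small that $\psi$ is strictly plurisubharmonic on $M$ and $G(X)<\ell$ for $|X|\leq2\varepsilon\ell$. The ellipsoid $B=\{\psi<0\}$ contains the origin and is relatively compact in $M$. Set
\[
\Omega=\Omega_0\cap B.
\]
This set is a union of segments parallel to the $x$-axis, each meeting the ball $B\cap\{x=\ell\}\subset\Omega$. Hence it is connected.

By Lemma \ref{psh}, the smooth function $p-\log(1-P)-\log(-\psi)$ is strictly plurisubharmonic on $\Omega$. Each of its three terms is bounded below, and at every boundary point one of them tends to $+\infty$. This proves (i).

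Near a boundary point with $x\geq\ell$, the domain $\Omega$ coincides with $B$. Near one with $x<\ell$ it has the form $\{x>\max(G,G_-)\}$, where the smooth function $G_-$ describes the lower half of $bB$. So (ii) follows from Lemma \ref{graph}.

By (\ref{CR}), the map $f(\zeta)=(\zeta,0,0,0)$ is $J$-holomorphic. For small $\zeta\neq0$ we have $R=\gamma(\zeta)>0$ and $P=0$ at $f(\zeta)$, so $f(\zeta)\in\Omega$. On the other hand $f(0)=0\in b\Omega$. Let $\rho<0$ be plurisubharmonic on $\Omega$. Then $\rho\circ f$ extends subharmonically across $0$, and for small $\tau>0$ the maximum principle gives
\[
\limsup_{\zeta\to0}\rho(f(\zeta))\leq\max_{|\zeta|=\tau}\rho(f(\zeta))<0.
\]
This proves (iii).
\end{proof}

\begin{remark}
1) The structure $J$ is not integrable, since $d(dt-\bar z\,\nu\,d\bar w)=-\nu\,d\bar z\wedge d\bar w$ is a nonzero form of type $(0,2)$. So there is no conflict with \cite{Ch,WY}, where the boundary is a graph in holomorphic coordinates.\smallskip\\
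2) We do not know whether such an example exists in complex dimension $2$, $3$ or $4$. We also leave open the moduli of continuity that lie strictly between the Lipschitz one and $\omega$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DF} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{DS} K. Diederich and A. Sukhov, \emph{Plurisubharmonic exhaustion functions and almost complex Stein structures}, arXiv:math/0603417; Michigan Math. J. \textbf{56} (2008), 331--355.

\bibitem{El} G. Elencwajg, \emph{Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes}, Ann. Inst. Fourier \textbf{25} (1975), 295--314.

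\bibitem{Ha} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Potential theory on almost complex manifolds}, Ann. Inst. Fourier \textbf{65} (2015), 171--210.

\bibitem{HLP} F. R. Harvey, H. B. Lawson and S. Pli\'s, \emph{Smooth approximation of plurisubharmonic functions on almost complex manifolds}, arXiv:1411.7137.

\bibitem{Hz} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{Ho} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, Boston, 1994.

\bibitem{IR} S. Ivashkovich and J.-P. Rosay, \emph{Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier \textbf{54} (2004), 2387--2435.

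\bibitem{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem{NRS} S. Nemirovski, J. Reppekus and N. Shcherbina, \emph{Hulls and boundaries}, arXiv:2605.25800.

\bibitem{Pl} S. Pli\'s, \emph{Monge--Amp\`ere operator on four dimensional almost complex manifolds}, arXiv:1305.3461.

\bibitem{WY} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\end{thebibliography}

\end{document}
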